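\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ycal}{\mathcal{Y}}
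\newcommand{\Pfrak}{\mathfrak{P}}
\newcommand{\cquad}{C_{\Fcal,2}}
\newcommand{\cinf}{C_{\Fcal,\infty}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Diag}{Diag}

\title{A Short Proof of the State-by-state Oracle Inequality\\
for Nonparametric Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Leh\'ericy's oracle inequality for the state-by-state selection of emission density estimators in a hidden Markov model. The selected estimator is compared with a single other one, indexed by the larger of the selected and competing models. The argument needs only the triangle inequality and two monotone error bounds. It yields the constant $7/2$ in place of $4$, and we show that $7/2$ is optimal.
As a complement, we derive the state-by-state rates of the least squares estimators from first principles, without the generic nondegeneracy assumption under which they were first obtained.
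\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) describes a time series whose behaviour switches between finitely many unobserved regimes. It consists of a Markov chain $(X_j)_{j\geq1}$ on $\{1,\dots,K\}$ and of observations $(Y_j)_{j\geq1}$ which are independent given the chain, $Y_j$ having density $f^*_k$ when $X_j=k$. We are interested in estimating the \emph{emission densities} $f^*_1,\dots,f^*_K$ without a parametric assumption.

\subsection{Adaptation to each state}

The least squares method of \citet{DGL16} and the spectral method of \citet{DGC17} come with bounds on the error of all emission densities together, so the roughest density sets the rate. \citet{Leh18} showed that each density can be estimated at its own rate. He starts from estimators on a nested family of models and selects one model per state by a rule of \citet{GL11}. His main result, Theorem~2 of that paper, is an oracle inequality for this rule. It is the result we reprove, for the same rule and under the same hypothesis.

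\subsection{The selection step}

The rule minimizes the sum of a bias proxy $A(M)$ and a penalty. Let $\hat M$ be the selected model and $M$ a competitor. The original proof follows the scheme of Goldenshluger and Lepski. It goes from $\hat M$ \emph{down} to $\hat M\wedge M$, up to $M$, then to the projection of the target on $M$, and finally to the target. The proxy is paid twice along this path, so it has to be bounded tightly. This takes a second decomposition, which centres each estimator at its projection and uses that projections are contractions.

The closest and shortest argument we know is that of \citet[proof of Proposition~1]{LM16}, for kernel estimators and a proxy built from positive parts of squared distances. They compare the estimators at $\hat M$ and $M$ directly, by an inequality that covers both orders of these indices. They also pay the proxy twice, and they rely on its nonnegativity and on centring.

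We go \emph{up} to $\hat M\vee M$ and from there straight to the target. The larger model has no more bias than $M$, and its variance is covered by the penalties of $\hat M$ and $M$. The proxy is now paid once, so the crudest bound on it is enough and the second decomposition disappears. No case distinction or positive part is needed either. What remains holds in any metric space. Working with monotone error bounds in a metric space is an idea we take from the literature on Lepski's thresholding rule, which is a different selection rule; see \citet{Mat06} and \citet{BM07}.

\subsection{The preliminary estimators}

The oracle inequality assumes a variance bound on the preliminary estimators. To obtain rates of convergence without importing that bound, we also prove it for the least squares estimators. This part is not needed for the main theorem.

The delicate step is to pass from the density of three consecutive observations to the emission densities. \citet{DGL16} and \citet{Leh19,Leh18} do so by a Taylor expansion and a compactness argument, assuming that a certain determinant is nonzero. This assumption holds generically, and \citet{Leh18} leaves open whether it always holds. \citet{MR22} prove an $\Lbf^1$ inversion inequality whose upper bound also involves the error on the transition matrix.

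We use instead the simultaneous diagonalization behind spectral methods \citep{AHK12}. Perturbation bounds of this kind are known for tensor decompositions \citep{BCMV14,ED21}. Our Lemma~\ref{lem_stab} is a version of the Bauer--Fike argument in the latter paper, and we prove it in full. It shows in passing that the determinant never vanishes.

Section~\ref{sec_selection} contains the main theorem and its complete proof. Section~\ref{sec_ls} treats the least squares estimators, with proofs in Appendix~\ref{app}.

\subsection{Notations}

\begin{itemize}
\item $[K]=\{1,\dots,K\}$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$.
\item $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $\Lbf^2(\Ycal,\mu)$, of its tensor powers, or of $\Rbb^K$.
\item $\|\cdot\|$ is the operator norm.
\end{itemize}

\section{The selection procedure}
\label{sec_selection}

We recall the setting of \citet{Leh18} in Section~\ref{sec_frame}, prove the oracle inequality in Section~\ref{sec_oracle}, and show in Section~\ref{sec_sharp} that its constant cannot be lowered.

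\subsection{Framework and assumptions}
\label{sec_frame}

The observations take values in a $\sigma$-finite measure space $(\Ycal,\mu)$, and the emission densities belong to $\Lbf^2(\Ycal,\mu)$. The \emph{models} $(\Pfrak_M)_M$ are nested finite-dimensional subspaces with dense union. We write $f^{*,(M)}_k$ for the orthogonal projection of $f^*_k$ on $\Pfrak_M$. We are given a set $\Mcal\subset\Nbb$, estimators $\hat f^{(M)}_k$ for $k\in[K]$ and $M\in\Mcal$, and a nondecreasing penalty $\sigma:\Mcal\to\Rbb_+$. The only assumption is the following one.
\begin{description}
\item[{[V$(\epsilon)$]}] With probability at least $1-\epsilon$, there is a permutation $\tau$ of $[K]$ such that
\begin{equation}
\label{eq_V}
\forall k\in[K],\ \forall M\in\Mcal,\qquad
\big\|\hat f^{(M)}_k-f^{*,(M)}_{\tau(k)}\big\|_2\leq\frac{\sigma(M)}{2}.
\end{equation}
\end{description}

\subsection{Estimator and oracle inequality}
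\label{sec_oracle}

For each state $k$, the rule computes
\[
A_k(M)=\sup_{M'\in\Mcal}\Big\{\big\|\hat f^{(M')}_k-\hat f^{(M\wedge M')}_k\big\|_2-\sigma(M')\Big\},
\qquad
\hat M_k\in\argmin_{M\in\Mcal}\{A_k(M)+2\sigma(M)\},
\]
and returns $\hat f_k=\hat f^{(\hat M_k)}_k$.

\begin{theorem}
\label{th_main}
Assume {\bf[V$(\epsilon)$]}. With probability at least $1-\epsilon$,
\[
\forall k\in[K],\qquad
\big\|\hat f_k-f^*_{\tau(k)}\big\|_2
\leq\inf_{M\in\Mcal}\Big\{3\big\|f^{*,(M)}_{\tau(k)}-f^*_{\tau(k)}\big\|_2+\frac72\,\sigma(M)\Big\}.
\]
\end{theorem}

Theorem~2 of \citet{Leh18} is this statement with both constants replaced by $4$.

\begin{proof}
Suppose that \eqref{eq_V} holds. Fix a state, drop it from the notation, and let $b(M)=\|f^{*,(M)}-f^*\|_2$. Then $b$ is nonincreasing and
\begin{equation}
\label{eq_err}
\forall M\in\Mcal,\qquad \|\hat f^{(M)}-f^*\|_2\leq b(M)+\tfrac12\sigma(M).
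\end{equation}
Fix $M\in\Mcal$. For $M'\geq M$, \eqref{eq_err} gives $\|\hat f^{(M')}-\hat f^{(M)}\|_2\leq 2b(M)+\sigma(M')$. The other terms in $A(M)$ are nonpositive, so $A(M)\leq2b(M)$. With $N=M\vee\hat M$,
\begin{align*}
\|\hat f^{(\hat M)}-f^*\|_2
&\leq\|\hat f^{(\hat M)}-\hat f^{(N)}\|_2+\|\hat f^{(N)}-f^*\|_2\\
&\leq A(\hat M)+\tfrac32\sigma(N)+b(N)
&&\text{by definition of $A$ and \eqref{eq_err}}\\
&\leq A(\hat M)+2\sigma(\hat M)+\tfrac32\sigma(M)+b(M)
&&\text{as $\sigma(N)\leq\sigma(\hat M)+\sigma(M)$}\\
&\leq A(M)+\tfrac72\sigma(M)+b(M)
&&\text{by definition of $\hat M$,}
\end{align*}
which is at most $3b(M)+\tfrac72\sigma(M)$.
\end{proof}

\begin{remark}
\label{rk_metric}
The proof uses only \eqref{eq_err} and the monotonicity of $b$ and $\sigma$. The bound $\inf_M\{3b(M)+\frac72\sigma(M)\}$ therefore holds for \emph{any} nonincreasing $b\geq0$ satisfying \eqref{eq_err}, and in any metric space. The same proof applies word for word to the variant POS of \citet{Leh18}, in which the supremum defining $A_k(M)$ is restricted to $M'\geq M$ and replaced by its positive part.
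\end{remark}

\subsection{Optimality of the constant}
\label{sec_sharp}

Careful bookkeeping in the original proof also gives the constants $3$ and $7/2$. The following example shows that no proof can lower the second one.

\begin{proposition}
Under {\bf[V$(\epsilon)$]} alone, the inequality
\[
\|\hat f_k-f^*_{\tau(k)}\|_2\leq c\inf_{M\in\Mcal}\big\{\|f^{*,(M)}_{\tau(k)}-f^*_{\tau(k)}\|_2+\sigma(M)\big\}
\]
can fail for every $c<7/2$.
\end{proposition}

\begin{proof}
States are treated separately, so it is enough to describe one of them. On $[0,1]$ with the Lebesgue measure, let $\varphi(y)=\sqrt2\cos(2\pi y)$, $\Pfrak_1=\Span(1)$, $\Pfrak_2=\Span(1,\varphi)$ and $\Mcal=\{1,2\}$. Let $s=1/5$ and $\frac32\vee c<\beta<\frac72$, and set
\[
\sigma(1)=0,\quad\sigma(2)=s,\quad f^*=1+\beta s\varphi,\quad
\hat f^{(1)}=1,\quad\hat f^{(2)}=1+(\beta-\tfrac12)s\varphi .
\]
Then $f^*$ is a probability density and \eqref{eq_V} holds. The criterion equals $(\beta-\frac32)s$ at $M=1$ and $2s$ at $M=2$, so $\hat M=1$. The error is $\beta s$, while the infimum is $s$.
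\end{proof}

\section{Least squares estimators and rates of convergence}
\label{sec_ls}

We now apply Theorem~\ref{th_main} to the least squares estimators of \citet[Section~3.3]{Leh18}.

\subsection{Framework and assumptions}

From now on $\dim\Pfrak_M=M$ for all $M\geq1$, and we observe $Y_1,\dots,Y_{n+2}$. Let $\Fcal\subset\Lbf^2(\Ycal,\mu)$. We keep the following assumptions of that paper, and omit its determinant assumption {\bf[Hdet]}.
\begin{description}
\item[{[HX]}] The hidden chain is stationary and ergodic, with transition matrix $\Qbf^*$ and invariant distribution $\pi^*$. In particular $\pi^*_k>0$ for all $k$.
\item[{[Hid]}] $\Qbf^*$ is invertible and $f^*_1,\dots,f^*_K$ are linearly independent.
\item[{[HF]}] $\Fcal$ contains the $f^*_k$ and is stable under projection on each $\Pfrak_M$. Every $f\in\Fcal$ satisfies $\int f\,d\mu=1$, $\|f\|_2\leq\cquad$ and $\|f\|_\infty\leq\cinf$.
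\end{description}
Constants may depend on $\Qbf^*$, $\fbf^*=(f^*_k)_k$, $\Fcal$ and the family of models, but not on $n$ or $M$.

For $\theta=(\pi,\Qbf,\fbf)$, define
\begin{equation}
\label{eq_g}
g^\theta=\sum_{k=1}^K u_k\otimes f_k\otimes v_k,
\qquad u_k=\sum_{i=1}^K\pi_i\Qbf_{ik}f_i,
\qquad v_k=\sum_{j=1}^K\Qbf_{kj}f_j .
\end{equation}
The density of $Z_j=(Y_j,Y_{j+1},Y_{j+2})$ is $g^*=g^{(\pi^*,\Qbf^*,\fbf^*)}$. Its projection on $\Pfrak_M^{\otimes3}$ is $g_M=g^{(\pi^*,\Qbf^*,\fbf^{*,(M)})}$. Let $\Theta_M$ be the set of $\theta$ such that $\pi$ is a probability vector, $\Qbf$ a transition matrix and $\fbf\in(\Pfrak_M\cap\Fcal)^K$. The least squares estimator is
\[
\hat\theta^{(M)}=(\hat\pi^{(M)},\hat\Qbf^{(M)},\hat\fbf^{(M)})
\in\argmin_{\theta\in\Theta_M}\Big\{\|g^\theta\|_2^2-\frac2n\sum_{j=1}^ng^\theta(Z_j)\Big\},
\qquad \hat g_M=g^{\hat\theta^{(M)}}.
\]

\subsection{Variance bound and rates}

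The first ingredient controls $\hat g_M$. The statement is essentially that of \citet{Leh18}, who draws it from \citet{Leh19}. We prove it by a standard net argument, conditionally on the hidden chain.

\begin{proposition}
\label{prop_g}
Assume {\bf[HX]} and {\bf[HF]}. There is a constant $C_1$ such that for all $n\geq2$ and $t>0$, with probability at least $1-e^{-t}$,
\[
\forall M\geq1,\qquad\|\hat g_M-g_M\|_2^2\leq C_1\frac{M\log n+t}{n}.
\]
\end{proposition}
\begin{proof}
See Section~\ref{app_g}.
\end{proof}

The second ingredient recovers the middle factors in \eqref{eq_g}. Call a family $(w_k)_{k\in[K]}$ \emph{$\lambda$-independent} if $\|\sum_kx_kw_k\|_2\geq\lambda\|x\|_2$ for all $x\in\Rbb^K$.

\begin{lemma}
\label{lem_stab}
Let $T=\sum_{k=1}^Ku_k\otimes f_k\otimes v_k$ and $T'=\sum_{k=1}^Ku'_k\otimes h_k\otimes v'_k$, with all factors in $\Lbf^2(\Ycal,\mu)$, and let $\lambda\in(0,1]$. Assume that
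\begin{enumerate}
\item $(u_k)_k$, $(f_k)_k$ and $(v_k)_k$ are $\lambda$-independent, and $\|f_k\|_2\leq1/\lambda$ for all $k$;
\item some $e$ with $\|e\|_2\leq1/\lambda$ satisfies $\langle e,f_k\rangle=\langle e,h_k\rangle=1$ for all $k$.
\end{enumerate}
If $\delta=\|T-T'\|_2<\lambda^5/(8K^{3/2})$, then there is a permutation $\tau$ such that
\[
\max_{k\in[K]}\|h_{\tau(k)}-f_k\|_2\leq4\sqrt K\lambda^{-4}\delta .
\]
\end{lemma}
\begin{proof}
See Section~\ref{app_stab}.
\end{proof}

Before selecting, the labels must be made consistent, and we do this as in \citet{Leh18}. To \emph{align} a $K$-tuple $\hbf$ on another one $\hbf'$ is to permute its entries so as to minimize $\max_k\|h_k-h'_k\|_2$. At sample size $n$, the reference estimator is $\hat\fbf^{(R)}$ with $R=\lceil\sqrt n\rceil$. We align it on the reference estimator of sample size $n-1$, and then align every $\hat\fbf^{(M)}$ on it.

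\begin{corollary}
\label{cor_rate}
Assume {\bf[HX]}, {\bf[Hid]} and {\bf[HF]}, and that $\|f^{*,(M)}_k-f^*_k\|_2=O(M^{-s_k})$ with $s_k>0$ for each $k$. There is a constant $C_\sigma$ with the following property. Let $C\geq C_\sigma$, and let $(\hat f_k)_k$ be selected from the aligned estimators with $\Mcal=[n]$ and $\sigma(M)=C\sqrt{M\log(n)/n}$. Then there is a random permutation $\tau$, the same for all $n$, such that
\[
\forall k\in[K],\qquad
\Ebb\big\|\hat f_{\tau(k)}-f^*_k\big\|_2^2
=O\bigg(\Big(\frac{n}{\log n}\Big)^{-\frac{2s_k}{2s_k+1}}\bigg).
\]
\end{corollary}
\begin{proof}
See Section~\ref{app_rate}.
\end{proof}

\begin{remark}
Lemma~\ref{lem_stab} also shows that {\bf[Hdet]} follows from {\bf[HX]} and {\bf[Hid]}. Consider the affine space of $\theta=(\pi,\Qbf,\hbf)$ in which $\pi$ and the rows of $\Qbf$ sum to one and each $h_k$ is an affine combination of the $f^*_l$. Assumption {\bf[Hdet]} says that $\theta\mapsto\delta^2=\|g^\theta-g^*\|_2^2$ has a nondegenerate Hessian on this space at the true parameter.

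By linear independence there is an $e$ with $\langle e,f^*_l\rangle=1$ for all $l$, and then $\langle e,h_k\rangle=1$ as well. Near the true parameter, the lemma gives $\|h_k-f^*_k\|_2=O(\delta)$, since the permutation must be the identity. Hence $\|g^{(\pi,\Qbf,\fbf^*)}-g^*\|_2=O(\delta)$. The tensors $f^*_a\otimes f^*_b\otimes f^*_c$ are linearly independent, so
\[
\pi_a\Qbf_{ab}\Qbf_{bc}-\pi^*_a\Qbf^*_{ab}\Qbf^*_{bc}=O(\delta)\qquad\text{for all }a,b,c.
\]
Summing over $b$ and $c$ gives $\pi-\pi^*=O(\delta)$. Summing over $c$ alone then gives $\Qbf-\Qbf^*=O(\delta)$, because $\pi^*_a>0$. Thus the Hessian is positive definite.
\end{remark}

\section{Conclusion and perspectives}

For totally ordered models, the state-by-state oracle inequality follows from one comparison with the larger of two models, and its optimal constant is $7/2$. The total order enters through $\sigma(M\vee\hat M)\leq\sigma(M)+\sigma(\hat M)$. This can fail for partially ordered families such as anisotropic bandwidths, where the scheme of Goldenshluger and Lepski remains the natural one.

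Section~\ref{sec_ls} has two limitations, neither of which affects Theorem~\ref{th_main}. We have not revisited the variance bound for the spectral algorithm of \citet{Leh18}. Also, our $C_\sigma$ may depend on $\Fcal$ through the vector $e$ of Section~\ref{app_rate}, and not only through $\cquad$ and $\cinf$. When $\mu$ is finite, one can take $e=1$ and this extra dependence disappears.

\appendix

\section{Proofs}
\label{app}

\subsection{Proof of Proposition~\ref{prop_g}}
\label{app_g}

We use two classical inequalities, valid for all $x>0$ \citep[see for instance][]{BLM13}.
\begin{itemize}
\item Bernstein: if the $\xi_i$ are independent and centred, with $|\xi_i|\leq B$ and $\sum_i\Ebb\xi_i^2\leq V$, then $\Pbb(\sum_i\xi_i>\sqrt{2Vx}+Bx/3)\leq e^{-x}$.
\item Azuma--Hoeffding: if $S_n$ is a sum of $n$ martingale increments bounded by $B$, then $\Pbb(|S_n|>B\sqrt{2nx})\leq2e^{-x}$.
\end{itemize}
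In this proof, the constant $C$ may change from line to line.

Let $\nu(s)=\frac1n\sum_{j=1}^ns(Z_j)-\langle s,g^*\rangle$. At $g\in\Pfrak_M^{\otimes3}$, the least squares criterion equals $\|g-g_M\|_2^2-\|g_M\|_2^2-2\nu(g)$. Since $g_M$ is a candidate by {\bf[HF]},
\begin{equation}
\label{eq_basic}
\|\hat g_M-g_M\|_2^2\leq2\nu(\hat g_M-g_M).
\end{equation}
Let $W_j=(X_j,X_{j+1},X_{j+2})$. For $w=(a,b,c)$, let $f^*_w=f^*_a\otimes f^*_b\otimes f^*_c$, let $p_w=\Pbb(W_1=w)$, and let $\hat p_w$ be the frequency of $w$ among $W_1,\dots,W_n$. Then $\nu=\nu_1+\nu_2$, where
\[
\nu_1(s)=\frac1n\sum_{j=1}^n\big(s(Z_j)-\langle s,f^*_{W_j}\rangle\big),
\qquad
\nu_2(s)=\sum_w(\hat p_w-p_w)\langle s,f^*_w\rangle .
\]

\paragraph{The hidden chain.}
$(W_j)_j$ is an irreducible Markov chain on the finite set $\{w:p_w>0\}$. Let $P$ be its kernel. For each $w$ in this set, the Poisson equation $h-Ph=\mathbf 1_{\{w\}}-p_w$ has a solution, and
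\[
n(\hat p_w-p_w)=\sum_{j=1}^n\big(h(W_{j+1})-Ph(W_j)\big)+h(W_1)-h(W_{n+1}).
\]
By the Azuma--Hoeffding inequality and a union bound over $w$, with probability at least $1-e^{-t}/2$,
\begin{equation}
\label{eq_nu2}
\forall s,\qquad|\nu_2(s)|\leq C\|s\|_2\sqrt{(1+t)/n}.
\end{equation}

\paragraph{The observations.}
Given the hidden chain, the $Z_j$ with $j$ in a fixed class modulo $3$ are independent, with densities bounded by $\cinf^3$. Let $s=g^\theta-g_M$ for a fixed $\theta\in\Theta_M$. Then $\|s\|_\infty\leq2\cinf^3$, and the conditional variance of $s(Z_j)$ is at most $\cinf^3\|s\|_2^2$. Applying Bernstein's inequality to the three classes shows that with probability at least $1-3e^{-x}$,
\begin{equation}
\label{eq_nu1}
\nu_1(s)\leq C\big(\|s\|_2\sqrt{x/n}+x/n\big).
\end{equation}

\paragraph{Uniformity.}
Measure $\pi$ and $\Qbf$ entrywise and the densities with $\|\cdot\|_2+\|\cdot\|_\infty$. Then $\Theta_M$ lies in a ball of radius $C$ of a normed space of dimension at most $K+K^2+KM$. It therefore contains a $1/n$-net $\Ncal_M$ with $\log|\Ncal_M|\leq CM\log n$. Apply \eqref{eq_nu1} to every $M\geq1$ and $\theta\in\Ncal_M$, with $x=\log(6|\Ncal_M|)+M+t$. The total probability of failure is at most $\frac12e^{-t}\sum_{M\geq1}e^{-M}\leq e^{-t}/2$.

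The map $\theta\mapsto g^\theta$ is a sum of products of bounded factors, so it is $C$-Lipschitz on $\Theta_M$ for $\|\cdot\|_2+\|\cdot\|_\infty$. Moving from $\hat\theta^{(M)}$ to the nearest point of $\Ncal_M$ thus changes $\|s\|_2$ and $\nu_1(s)$ by at most $C/n$. Let $d=\|\hat g_M-g_M\|_2$ and $y=(M\log n+t)/n$, and note that $1/n\leq Cy$. Combining \eqref{eq_basic}, \eqref{eq_nu2} and \eqref{eq_nu1} gives $d^2\leq C(d\sqrt y+y)$, hence $d^2\leq C_1y$. \qed

\subsection{Proof of Lemma~\ref{lem_stab}}
\label{app_stab}

Let $U^+$ and $V^+$ be the pseudo-inverses of $x\mapsto\sum_kx_ku_k$ and $x\mapsto\sum_kx_kv_k$. Their norms are at most $1/\lambda$. Let $\Abf$ and $\Bbf$ be the $K\times K$ matrices with columns $U^+u'_k$ and $V^+v'_k$. For $\psi\in\Lbf^2(\Ycal,\mu)$, let $\Dbf_\psi=\Diag(\langle\psi,f_k\rangle)_k$ and $\Dbf'_\psi=\Diag(\langle\psi,h_k\rangle)_k$. Applying $U^+\otimes\langle\psi,\cdot\rangle\otimes V^+$ to $T'-T$ gives the matrix
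\[
\Ebf_\psi=\Abf\Dbf'_\psi\Bbf^\top-\Dbf_\psi,
\qquad\text{with}\quad\|\Ebf_\psi\|\leq\lambda^{-2}\delta\|\psi\|_2 .
\]
Since $\Dbf_e=\Dbf'_e=\Ibf$, we have $\Abf\Bbf^\top=\Ibf+\Ebf_e$ with $\|\Ebf_e\|\leq\lambda^{-3}\delta\leq1/2$. So $\Abf$ is invertible and $\Abf\Dbf'_\psi\Abf^{-1}-\Dbf_\psi=(\Ebf_\psi-\Dbf_\psi\Ebf_e)(\Ibf+\Ebf_e)^{-1}$. As $\|\Dbf_\psi\|\leq\|\psi\|_2/\lambda$, this yields
\begin{equation}
\label{eq_sim}
\|\Abf\Dbf'_\psi\Abf^{-1}-\Dbf_\psi\|\leq\eta\|\psi\|_2,
\qquad\eta=4\lambda^{-4}\delta .
\end{equation}

Let $a$ be the $k$-th column of $\Abf$, and let $j=j(k)$ be the index of its largest entry in absolute value. For every $\psi$, the vector $a$ is an eigenvector of $\Abf\Dbf'_\psi\Abf^{-1}$ with eigenvalue $\langle\psi,h_k\rangle$. Applying the matrix in \eqref{eq_sim} to $a$ and reading the $j$-th coordinate gives
\[
|\langle\psi,h_k-f_j\rangle|\,|a_j|\leq\eta\|\psi\|_2\|a\|_2\leq\sqrt K\eta\|\psi\|_2\,|a_j| .
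\]
Since $\psi$ is arbitrary, $\|h_k-f_{j(k)}\|_2\leq\sqrt K\eta$.

It remains to check that $k\mapsto j(k)$ is a bijection. Taking traces in \eqref{eq_sim} gives $\|\sum_kh_k-\sum_kf_k\|_2\leq K\eta$. Therefore
\[
\Big\|\sum_kf_{j(k)}-\sum_kf_k\Big\|_2\leq2K^{3/2}\eta<\lambda .
\]
The vector on the left is a combination of the $f_k$ with integer coefficients. By $\lambda$-independence these coefficients vanish, so $j$ takes each value once. Take $\tau=j^{-1}$. \qed

\subsection{Proof of Corollary~\ref{cor_rate}}
\label{app_rate}

\paragraph{Applying the lemma.}
On the finite-dimensional space $\Span(\Pfrak_1\cap\Fcal)$, the integral is represented by a vector $e$ of that space. The projection of any $f\in\Fcal$ on $\Pfrak_1$ lies in $\Fcal$, so $\langle e,f\rangle=1$ for all $f\in\Fcal$.

For the true parameter, the three families in \eqref{eq_g} are linearly independent by {\bf[HX]} and {\bf[Hid]}. Let $b_k(M)=\|f^{*,(M)}_k-f^*_k\|_2$, which tends to zero, and let $\Delta=1\wedge\min_{k\neq l}\|f^*_k-f^*_l\|_2$. There are then $\lambda$ and $M_1$ such that for all $M\geq M_1$, the tensors $T=g_M$ and $T'=\hat g_M$ satisfy both assumptions of Lemma~\ref{lem_stab}, and $\max_kb_k(M)<\Delta/8$.

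Let $\rho_M=\sqrt{M\log(n)/n}$, and let $\Omega_n$ be the event of Proposition~\ref{prop_g} for $t=2\log n$. On $\Omega_n$ we have $\|\hat g_M-g_M\|_2\leq\sqrt{3C_1}\,\rho_M$. Call $M$ \emph{good} if $M\geq M_1$ and $\rho_M\leq\rho$, where $\rho>0$ is a small constant. By the lemma, we can choose $\rho$ and a constant $C_2$ so that on $\Omega_n$, each good $M$ has a permutation $\tau_{n,M}$ with
\begin{equation}
\label{eq_good}
\forall k\in[K],\qquad
\big\|\hat f^{(M)}_{\tau_{n,M}(k)}-f^*_k\big\|_2\leq b_k(M)+C_2\rho_M<\Delta/4 .
\end{equation}

\paragraph{Labels.}
Consider two $K$-tuples that are each within less than $\Delta/4$ of $\fbf^*$ up to permutation. The correct matching between them has cost less than $\Delta/2$ and every other matching has cost more than $\Delta/2$, so alignment finds the correct one. For large $n$ the reference model $R$ is good. Hence on $\Omega_n$, all good models share one permutation $\tau_n$, and $\tau_{n+1}=\tau_n$ on $\Omega_n\cap\Omega_{n+1}$.

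Since $\Pbb(\Omega_n^c)\leq n^{-2}$, the sequence $\tau_n$ is almost surely eventually equal to some $\tau$. For large $n$, we have $\tau_n=\tau$ on $\Omega'_n=\bigcap_{n'\geq n}\Omega_{n'}$, an event of probability $1-O(1/n)$.

\paragraph{Selection.}
All errors are at most $2\cquad$. Take $C_\sigma=2C_2\vee(4\cquad/\rho)$ and fix $k$. Let $b(M)=b_k(M)$ for $M\geq M_1$ and $b(M)=2\cquad$ for $M<M_1$. This function is nonincreasing, and on $\Omega'_n$,
\[
\forall M\in[n],\qquad\big\|\hat f^{(M)}_{\tau(k)}-f^*_k\big\|_2\leq b(M)+\tfrac12\sigma(M).
\]
Indeed, for good $M$ this follows from \eqref{eq_good}, and for the other models the right-hand side is at least $2\cquad$. By Remark~\ref{rk_metric}, on $\Omega'_n$,
\[
\|\hat f_{\tau(k)}-f^*_k\|_2\leq3b(M)+\tfrac72\sigma(M)\qquad\text{for all }M\in[n].
\]
For $M=\lceil(n/\log n)^{1/(2s_k+1)}\rceil$, the right-hand side is $O((n/\log n)^{-s_k/(2s_k+1)})$. The complement of $\Omega'_n$ contributes $O(1/n)$ to the expected squared error, which is negligible. \qed

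\end{document}
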